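\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[all]{xy}
\usepackage{float}
\usepackage{geometry}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\pr}{pr}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sO}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Extension of torsors without Tannakian duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a pointed flat scheme over a discrete valuation ring $R$.
Antei and Calvo-Monge used Tannakian lattices to obtain a criterion for a
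finite Nori-reduced torsor over the generic fibre of $X$ to extend to $X$.
We give a short elementary proof of their criterion. The model is the
spectrum of the intersection of two given algebras, and it is a torsor
because a certain matrix is constant. The proof needs no completeness,
properness or normality, and it yields a finite structure group scheme
where the original one yields a quasi-finite one. We also recover the
comparison theorem for the prime to $p$ fundamental group scheme.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be a discrete valuation ring with fraction field $K$, and let $X$
be a flat $R$-scheme with a section $x\in X(R)$. Given a torsor over the
generic fibre $X_K$, one would like to know whether it has a \emph{model},
that is, whether it is the restriction of a torsor over $X$. The problem
goes back to Grothendieck \cite[Expos\'e X]{SGA}; see \cite{A10},
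\cite{AE18} and \cite{HdS} for later work. In \cite{ACM} Antei and
Calvo-Monge showed that a model exists as soon as $X$ has a suitable finite
flat cover. The purpose of this article is to prove their theorem directly.

Subscripts will denote base change. Throughout, $G$ is a finite $K$-group
scheme of order $|G|$ and $f:Y\to X_K$ is a right $G$-torsor. We assume
that it is pointed by some $y\in Y(K)$ above $x_K$, and that it is
\emph{Nori-reduced}, i.e. $\sO_Y(Y)=K$. For a finite extension $K'/K$, the
ring of global functions on $Y_{K'}$ is then $K'$.

\begin{theorem}\label{main}
Let $K'/K$ be a finite field extension and $R'$ the integral closure of $R$
in $K'$. Let $\varphi:Z\to X$ be a finite and faithfully flat morphism such
that
\begin{enumerate}
\item[(a)] $Z_K=Y_{K'}$ as schemes over $X_K$;
\item[(b)] $\varphi^*\varphi_*\sO_Z$ is a free $\sO_Z$-module;
\item[(c)] the subring $\sO_Z(Z)$ of $K'$ contains $R'$.
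\end{enumerate}
Then there are a finite flat $R$-group scheme $M$ with $M_K=G$ and an
$M$-torsor $f_1:Y_1\to X$, pointed above $x$, whose generic fibre is the
pointed $G$-torsor $f:Y\to X_K$.
\end{theorem}

\begin{figure}[H]
\[
\xymatrix{
Y_{K'}\ar[r]\ar[d] & Y\ar[r]^-{f}\ar@{.>}[d] & X_K\ar[d]\\
Z\ar@{.>}[r]\ar@/_1.2pc/[rr]_{\varphi} & Y_1\ar@{.>}[r]^-{f_1} & X
}
\]
\caption{The model $Y_1$ is found between $Z$ and $X$.}
\end{figure}

This contains \cite[Theorem 1.1]{ACM}, where in addition $R$ is complete and
$X$ is proper with integral and normal fibres, and where $M$ is only
asserted to be affine, flat and quasi-finite. If $K'=K$, condition (c) is
empty and our construction returns $Y_1=Z$. We thus obtain a sharper form
of \cite[Corollary 1.2]{ACM}.

\begin{corollary}\label{cor}
Let $\varphi:Z\to X$ be a finite and faithfully flat morphism with generic
fibre $f$. If $\varphi^*\varphi_*\sO_Z$ is free, then $\varphi$ is itself a
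torsor under a finite flat $R$-group scheme, extending the $G$-torsor $f$.
\end{corollary}

The only earlier proof of the criterion that we know of is the one in
\cite{ACM}. It shows that the vector bundles trivialized by $\varphi$ form
a Tannakian lattice, by means of essentially finite bundles on $Y$ and on
both fibres of $X$, semicontinuity and Grauert's theorem. The group scheme
then comes from the duality theorem of \cite{DH18}, and the torsor from an
adaptation of Nori's construction. We use none of these tools. We put
\[
Y_1:=\mathbf{Spec}\,(\varphi_*\sO_Z\cap f_*\sO_Y)
\]
and show that the isomorphism $Y\times_KG\simeq Y\times_{X_K}Y$ extends.
Over $Z_K$ this isomorphism gives a matrix with constant entries. The matrix
is integral and invertible at the base point, hence everywhere, and two
intersections take us from $Z$ down to $Y_1$. This is done in
\S\ref{sec:algebra}. In \S\ref{sec:proof} we read off the group law from
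the fibre above $x$. The only result quoted along the way is that local
freeness descends along faithfully flat morphisms.

Several ingredients have precedents. That a map of free modules is
determined by its value at a section is used in \cite[Lemma 2.5]{ACM}, and
trivializations normalized at a base point are used by Hai and dos Santos
in \cite[\S 3]{HdS}. The vector bundle $\varphi_*\sO_Z\cap f_*\sO_Y$ already
occurs in the proof of \cite[Proposition 2.11]{ACM}, as an auxiliary object
whose algebra structure plays no role. Recovering a group from the tensor
square of an algebra is familiar from Takeuchi's treatment of
Picard--Vessiot theory \cite{Tak89}. What we add is the observation that it
suffices to extend one map, the torsor isomorphism, so that no category has
to be built.

Finally, in \S\ref{sec:primetop} we deduce the application given in
\cite[Theorem 4.3]{ACM}. When $X$ is smooth and proper over a complete $R$
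with algebraically closed residue field of characteristic $p$, it compares
the prime to $p$ fundamental group schemes of $X_K$ and $X$.

\section{The algebra of the model}\label{sec:algebra}

\subsection{A short reminder on flatness}

We need two standard facts. The first will be applied to quasi-coherent
sheaves, by working on affine open subsets.

\begin{lemma}\label{inter}
Let $P$ be a flat module over a ring, and let $N_1,N_2$ be submodules of a
module $N$. Then, inside $P\otimes N$,
\[
P\otimes(N_1\cap N_2)=(P\otimes N_1)\cap(P\otimes N_2).
\]
\end{lemma}

\begin{proof}
The intersection is the kernel of $N\to N/N_1\oplus N/N_2$, and
$P\otimes-$ is exact.
\end{proof}

\begin{lemma}[{\cite[Proposition 2.5.2]{EGA}}]\label{descent}
Let $\varphi:Z\to X$ be faithfully flat and quasi-compact, and let $\sF$ be
a quasi-coherent $\sO_X$-module. If $\varphi^*\sF$ is locally free of
finite rank $r$, then so is $\sF$.
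\end{lemma}

\subsection{A locally free algebra over $X$}

We work under the hypotheses of Theorem \ref{main}. Unadorned tensor
products are over $\sO_X$, and $\sF_K:=\sF\otimes_RK$. Quasi-coherent
sheaves on $X_K$ are viewed on $X$ by direct image. Set
\[
\sA:=\varphi_*\sO_Z,\qquad \sC:=f_*\sO_Y,\qquad
A:=x^*\sA,\qquad C:=x^*\sC.
\]
The algebra $\sA$ is flat over $\sO_X$, hence over $R$, and $A$ is a finite
free $R$-algebra. We identify $G$ with the fibre of $Y$ above $x_K$ by
$g\mapsto yg$, so that $G=\Spec(C)$. By (a) we have $\sA_K=\sC\otimes_KK'$
and $A_K=C\otimes_KK'$. We can therefore form the subalgebras
\[
\sB:=\sA\cap\sC\subseteq\sA_K,\qquad B:=A\cap C\subseteq A_K.
\]
The sheaf $\sB$ is quasi-coherent, and $\sB_K=\sC$, $B_K=C$. As a submodule
of $A$, the $R$-module $B$ is free, necessarily of rank $|G|$.

Since $Y$ is a torsor, the map $(u,g)\mapsto(u,ug)$ is an isomorphism
$Y\times_KG\to Y\times_{X_K}Y$. Let
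\[
\theta_0:\sC\otimes\sC\xrightarrow{\ \sim\ }\sC\otimes_RC
\]
be the corresponding isomorphism of algebras; it is linear over the first
factor. We are going to prove the following.

\begin{theorem}\label{algebra}
The $\sO_X$-module $\sB$ is locally free of rank $|G|$, and $\theta_0$
restricts to an isomorphism $\sB\otimes\sB\simeq\sB\otimes_RB$.
\end{theorem}

We start from the analogous statement for $\sA$. Tensoring $\theta_0$ over
$K$ with two copies of $K'$, one for each factor, gives an isomorphism
\[
\theta:\sA_K\otimes\sA_K\xrightarrow{\ \sim\ }\sA_K\otimes_RA_K,
\]
again linear over the first factor. By construction it extends $\theta_0$,
and
\begin{equation}\label{generic}
\theta(\sA_K\otimes\sC)=\sA_K\otimes_RC,\qquad
\theta(\sC\otimes\sC)=\sC\otimes_RC.
\end{equation}
If $a$ and $b$ denote points of $\Spec(K')$, then $\theta$ corresponds to
the morphism
\begin{equation}\label{points}
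\begin{aligned}
Z_K\times_K\Spec(A_K)&\longrightarrow Z_K\times_{X_K}Z_K,\\
\big((u,a),(g,b)\big)&\longmapsto\big((u,a),(ug,b)\big).
\end{aligned}
\end{equation}

\begin{proposition}\label{matrix}
We have $\theta(\sA\otimes\sA)=\sA\otimes_RA$.
\end{proposition}

\begin{proof}
As modules over the first factor, $\sA\otimes\sA$ and $\sA\otimes_RA$
correspond to the $\sO_Z$-modules $\varphi^*\sA$ and $\sO_Z\otimes_RA$. Both
are free of finite rank, the former by (b). Choose a basis of each, and let
$U$ be the matrix of $\theta$ in these bases. Its entries are global
functions on $Z_K=Y_{K'}$, so they are constants in $K'$. In particular $U$
is equal to its value at the point $y_{K'}\in Y_{K'}(K')$.

This point lies above $x$, so it is given by a homomorphism of $R$-algebras
$A\to K'$. The image is contained in $R'$, because $A$ is finite over $R$.
Hence $y_{K'}$ extends to a point $t:\Spec(R')\to Z$ above $x$, and we have
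canonical identifications
\[
t^*\varphi^*\sA=R'\otimes_RA=t^*(\sO_Z\otimes_RA).
\]
Our two bases thus pull back to two $R'$-bases of $R'\otimes_RA$.

Now put $u=y$ in \eqref{points}. Since $g$ is identified with $yg$, the
pullback of $\theta$ along $y_{K'}$ is the identity of $K'\otimes_RA$.
Therefore $U$ is the transition matrix between those two $R'$-bases, so
$U\in\GL_n(R')$, where $n$ is the rank of $A$. By (c), both $U$ and $U^{-1}$
have entries in $\sO_Z(Z)$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{algebra}]
We first intersect in the second factor. As $\sA$ is flat over $\sO_X$ and
over $R$, Lemma \ref{inter} gives
\begin{align*}
\sA\otimes\sB&=(\sA\otimes\sA)\cap(\sA_K\otimes\sC),\\
\sA\otimes_RB&=(\sA\otimes_RA)\cap(\sA_K\otimes_RC).
\end{align*}
(In the last terms we may write $\sA_K$ for $\sA$, because $\sC$ and $C$ are
$K$-algebras.) By Proposition \ref{matrix} and \eqref{generic}, $\theta$
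carries the first intersection onto the second:
\begin{equation}\label{half}
\theta(\sA\otimes\sB)=\sA\otimes_RB.
\end{equation}
In particular $\varphi^*\sB\simeq\sO_Z\otimes_RB$ is free of rank $|G|$. By
Lemma \ref{descent}, $\sB$ is locally free of that rank.

Now that $\sB$ is known to be flat over $\sO_X$, just as $B$ is over $R$, we
can intersect in the first factor. Lemma \ref{inter}, together with
$\sB_K=\sC$ and $B_K=C$, gives
\begin{align*}
\sB\otimes\sB&=(\sA\otimes\sB)\cap(\sC\otimes\sC),\\
\sB\otimes_RB&=(\sA\otimes_RB)\cap(\sC\otimes_RC),
\end{align*}
inside $\sA_K\otimes\sC$ and $\sA_K\otimes_RC$ respectively. From
\eqref{half} and \eqref{generic} we conclude that
$\theta(\sB\otimes\sB)=\sB\otimes_RB$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Set $Y_1:=\mathbf{Spec}(\sB)$ and $M:=\Spec(B)$. Their generic fibres are
$Y$ and $G$, and $M$ is finite and flat over $R$. By Theorem \ref{algebra},
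$f_1:Y_1\to X$ is finite, locally free and surjective, and there is an
isomorphism
\[
\Theta:Y_1\times_RM\xrightarrow{\ \sim\ }Y_1\times_XY_1
\]
which commutes with the first projections and is generically
$(u,g)\mapsto(u,ug)$. So the $X$-morphism
$\sigma:=\pr_2\circ\Theta:Y_1\times_RM\to Y_1$ extends the action of $G$.
It remains to extend the group law.

Let $F$ be the fibre of $Y_1$ above $x$. It is finite over $R$, so $y$
extends to a point $y_1\in F(R)$. Pulling $\Theta$ back along
$y_1:\Spec(R)\to Y_1$ gives an isomorphism $M\simeq F$, which is generically
$g\mapsto yg$. Use it to identify $F$ with $M$, and let $e\in M(R)$
correspond to $y_1$. Pulling $\Theta$ back along $x$ then gives an
automorphism $\tau$ of $M\times_RM$, which is generically
$(g,h)\mapsto(g,gh)$. Hence the morphisms
\[
(g,h)\mapsto\pr_2\tau(g,h),\qquad e,\qquad g\mapsto\pr_2\tau^{-1}(g,e)
\]
extend the multiplication, the unit and the inverse of $G$.

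The group axioms for $M$ and the action axioms for $\sigma$ are equalities
between homomorphisms into tensor products of copies of $B$ and $\sB$. These
algebras have no $R$-torsion, and the equalities hold after tensoring with
$K$, so they hold over $R$. Thus $M$ is a finite flat group scheme acting on
$Y_1$ over $X$. Since $\Theta$ is an isomorphism, $f_1$ is an $M$-torsor.
It is pointed by $y_1$, and its generic fibre is the given pointed torsor.
This proves Theorem \ref{main}.

If $K'=K$ then $\sB=\sA$, so $Y_1=Z$. This proves Corollary \ref{cor}.\qed

\section{Application: prime to $p$ torsors}\label{sec:primetop}

In this section $R$ is complete, with algebraically closed residue field of
characteristic $p>0$. The scheme $X$ is smooth and proper over $R$, with
geometrically connected fibres, and $x\in X(R)$. For a profinite group, or a
profinite $K$-group scheme, the superscript $(p')$ denotes the limit of its
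finite quotients of order prime to $p$. As in \cite{ACM}, the geometric
input is Grothendieck's specialization theorem
(\cite[Expos\'e X, 2.1, 3.8 and 3.9]{SGA}; see also
\cite[Theorem 5.7.10]{Sz09}).

\begin{theorem}[Grothendieck]\label{groth}
Let $\overline{K}$ be an algebraic closure of $K$ and $\overline{x}$ a
geometric point of $X_{\overline{K}}$. The natural map
\[
\pi^{\textup{\'et}}(X_{\overline{K}},\overline{x})^{(p')}\longrightarrow
\pi^{\textup{\'et}}(X,\overline{x})^{(p')}
\]
is an isomorphism. In particular, every connected Galois \'etale cover of
$X_{\overline{K}}$ of degree prime to $p$ is the pullback of a Galois
\'etale cover of $X$.
\end{theorem}

We also recall the basic properties of the fundamental group schemes
$\pi(X_K,x_K)$ and $\pi(X,x)$, constructed in \cite{Nori82} and
\cite{AEG20}. Their homomorphisms to a finite flat group scheme $H$, over
$K$ and over $R$ respectively, classify pointed $H$-torsors. A homomorphism
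$\pi(X_K,x_K)\to H$ is faithfully flat if and only if its torsor is
Nori-reduced \cite[Chapter II, Proposition 3]{Nori82}. There is a natural
morphism
\[
\psi:\pi(X_K,x_K)\longrightarrow\pi(X,x)_K
\]
such that, if $\rho$ classifies a pointed torsor over $X$, then
$\rho_K\circ\psi$ classifies its generic fibre. It is faithfully flat
\cite[Proposition 5.5]{AEG20}.

\begin{theorem}[{\cite[Theorem 4.3]{ACM}}]\label{fund}
The induced morphism
\[
\psi^{(p')}:\pi(X_K,x_K)^{(p')}\longrightarrow\pi(X,x)_K^{(p')}
\]
is an isomorphism.
\end{theorem}

\begin{proof}
Let $q:\pi(X_K,x_K)\to G$ be a finite quotient of order prime to $p$. It is
enough to show that $q$ factors through $\psi$. Indeed, as $\psi$ is
faithfully flat, its source and target will then have the same finite
quotients of order prime to $p$.

Let $f:Y\to X_K$ be the pointed Nori-reduced torsor classified by $q$. The
order of $G$ is invertible in $K$, so $G$ is \'etale. Moreover the ring of
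global functions on $Y_{\overline{K}}$ is $\overline{K}$. Hence
$Y_{\overline{K}}\to X_{\overline{K}}$ is a connected Galois \'etale cover.
By Theorem \ref{groth} it is isomorphic to $T_{\overline{K}}$ for some
Galois \'etale cover $h:T\to X$. This isomorphism is defined over a finite
extension $K'/K$, so that $T_{K'}\simeq Y_{K'}$ over $X_{K'}$.

Since $R$ is complete, its integral closure $R'$ in $K'$ is a free
$R$-module of rank $d=[K':K]$ \cite[II, \S 2, Proposition 3]{Ser68}. The
morphism $\varphi:Z:=T_{R'}\to X$ is therefore finite and faithfully flat,
and it satisfies (a) and (c) of Theorem \ref{main} by construction. As for
(b), the module $h^*h_*\sO_T$ is free, because $T\times_XT$ is a disjoint
union of copies of $T$. Now $\varphi$ factors through $h$ and
$\varphi_*\sO_Z\simeq(h_*\sO_T)^{\oplus d}$, so $\varphi^*\varphi_*\sO_Z$ is
free as well.

Theorem \ref{main} provides a pointed model of $f$ under a finite flat group
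scheme $M$. If $\rho:\pi(X,x)\to M$ classifies this model, then
$q=\rho_K\circ\psi$.
\end{proof}

\end{document}
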